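# Large-time convergence for fully nonlinear degenerate parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of $u_t+\sup_\alpha\{-\operatorname{tr}(\sigma_\alpha\sigma_\alpha^TD^2u)+H_\alpha(x,Du)\}=0$ converge as $t\to\infty$, after a linear term is subtracted. The diffusions are only Lipschitz and may degenerate arbitrarily. The boundary condition may be periodic, oblique, state-constraint or Dirichlet. Strict convexity is needed only in the directions where there is no diffusion, and $H_\alpha$ may be nonconvex in the others. We also prove a decay rate for the time derivative on the torus, and extend the vanishing discount theorem of Ishii, Mitake and Tran to this nonconvex class.

## 1. Introduction

### 1.1 Setting

Let $\Omega$ be $\mathbb T^n$ or a smooth bounded connected open subset of $\mathbb R^n$. For any nonempty index set $\mathcal A$, put
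$$F(x,p,X)=\sup_{\alpha\in\mathcal A}\{-\operatorname{tr}(\sigma_\alpha(x)\sigma_\alpha(x)^TX)+H_\alpha(x,p)\},\qquad F[u]=F(x,Du,D^2u).$$
Solutions are viscosity solutions. We treat the four settings of [IMT].

- **(T)** $\Omega=\mathbb T^n$.
- **(N)** $\gamma\cdot Du=g$ in the viscosity sense, with $\gamma,g$ smooth and $\gamma$ pointing strictly outward.
- **(S)** State constraint: the subsolution inequality holds in $\Omega$ and the supersolution inequality on $\overline\Omega$.
- **(D)** Dirichlet datum $g\in C(\partial\Omega)$: both inequalities hold in $\Omega$, subsolutions satisfy $u\le g$ on $\partial\Omega$, and supersolutions satisfy their inequality at boundary points where $u<g$.

Let $m>1$ in cases (T), (N), and $m>2$ in cases (S), (D). We always assume the following, uniformly in $\alpha$.

**(H1)** $\sigma_\alpha:\overline\Omega\to\mathbb R^{n\times l}$ is bounded and Lipschitz.

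**(H2)** $\Lambda^{-1}|p|^m-\Lambda\le H_\alpha(x,p)\le\Lambda(1+|p|^m)$ and $|H_\alpha(x,p)-H_\alpha(y,p)|\le\Lambda(1+|p|^m)|x-y|$.

**(H3)** For some $k>0$, the function
$$\widetilde H_\alpha(x,p)=H_\alpha(x,p)+k\langle\sigma_\alpha(x)^Tp\rangle,\qquad \langle y\rangle=\sqrt{1+|y|^2},$$
is convex in $p$.

The strict form of (H3) is:

**(H3+)** For all $R,s>0$,
$$\omega_R(s):=\inf_{\substack{\alpha,\,x,\ |p|,|q|\le R\\ |p-q|\ge s}}\Big\{\tfrac12\widetilde H_\alpha(x,p)+\tfrac12\widetilde H_\alpha(x,q)-\widetilde H_\alpha\big(x,\tfrac{p+q}2\big)\Big\}>0 .$$

If $\mathcal A$ is compact and the data are jointly continuous, (H3+) holds whenever each $H_\alpha(x,\cdot)$ is convex, and strictly convex on lines parallel to $\ker\sigma_\alpha(x)^T$. It also holds for nonconvex degenerate equations such as
$$u_t-u_{x_1x_1}+(u_{x_1}^2-1)^2+u_{x_2}^4=V(x)\qquad(\text{take }k=7).$$

### 1.2 Results

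**Theorem 1.** Assume (H3+). Let $u_0\in C(\overline\Omega)$, with $u_0\le g$ on $\partial\Omega$ in case (D). In each of the four cases, the problem
$$u_t+F[u]=0,\qquad u(\cdot,0)=u_0$$
has a unique continuous solution, and
$$u(\cdot,t)+\bar c\,t\to u_\infty\quad\text{uniformly on }\overline\Omega\text{ as }t\to\infty.$$
The constant $\bar c$ is independent of $u_0$, and $F[u_\infty]=\bar c$. In cases (T), (N), (S), $u_\infty$ satisfies the same boundary condition as $u$. In case (D), $\bar c\ge0$, and $u_\infty$ satisfies (D) if $\bar c=0$ and (S) if $\bar c>0$.

**Theorem 2.** In case (T), suppose that $\omega_R(s)\ge c_Rs^2$ with $c_R>0$, and that $u_0\in C^2$. Then
$$\|u_t+\bar c\|_{L^\infty(\mathbb T^n\times(t,\infty))}\le C(1+t)^{-1/4}.$$

**Theorem 3.** Assume only (H1)–(H3). In any of the four cases, let $v^\lambda\in C(\overline\Omega)$ solve $\lambda v^\lambda+F[v^\lambda]=0$ for $0<\lambda\le1$. Then, for some $\bar c$, the whole family $v^\lambda+\bar c/\lambda$ converges uniformly as $\lambda\to0$. The limit solves $F[v]=\bar c$ with the boundary condition described in Theorem 1.

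Two restrictions in Theorem 1 cannot be dropped.

- Strictness is needed. The function $\frac1{2\pi}\sin2\pi(x_1-t)$ solves $u_t-u_{x_2x_2}+u_{x_1}+(|u_{x_1}|-1)_+^2+u_{x_2}^2=0$ on $\mathbb T^2$, and this equation satisfies (H1)–(H3).
- In case (D) with $m\le2$, $u+\bar ct$ can be unbounded even for the Laplacian [BPT].

**Remark (Lipschitz solutions).** In case (T), if $|Du|\le R$ for all time, no growth condition is needed. It suffices that, for $|p|\le R+2$, the $H_\alpha$ be uniformly bounded and Lipschitz in $x$ and satisfy (H3), (H3+). Indeed, for large $A$, replace $\widetilde H_\alpha$ there by $\max\{\widetilde H_\alpha,A(|p|^2-(R+1)^2)\}$, and by the second function elsewhere. Then $u$ solves an equation to which Theorem 1 applies with $m=2$.

### 1.3 Previous results

Large-time convergence is classical at the two extremes. For first-order equations see [F, BS1, DS, BIM], and [BM] for boundary problems. For uniformly parabolic equations, where the strong maximum principle is available, see [BS2, DL, T]. The best results we know between these extremes are the following, both on the torus.

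- Cagnetti, Gomes, Mitake and Tran [CGMT] treat a *linear* diffusion $\operatorname{tr}(A(x)D^2u)$ with $0\le A\in C^2$ and a uniformly convex $H\in C^2$. Their adjoint method relies on this linearity. They obtain the exponent $1/4$ for a regularized problem.
- Ley and Nguyen [LN] treat operators of our form under a condition on the set $\Sigma$ where *all* the diffusions vanish. Outside $\Sigma$ the equation must be locally uniformly parabolic, or admit certain strict supersolutions. They also cover some nonconvex Hamiltonians, under a condition involving $\bar c$.

Theorem 1 removes both the linearity and the condition on $\Sigma$, and it covers boundary problems. By the remark above, it contains the scalar theorem of [CGMT].

Vanishing discount convergence was proved for convex equations in [DFIZ] (first order) and [IMT] (second order). See [NZ] for a recent short first-order proof, [GMT] for some nonconvex first-order cases, and [Z] for a nonconvex counterexample. The new part of Theorem 3 is that $F$ need not be convex. Unlike [DS, DFIZ, IMT], we need Lipschitz dependence on $x$.

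### 1.4 Method

As in [BS1, DS, BIM], we compare $u$ with a convex combination of a time-dilated copy of $u$ and a stationary subsolution $v$. At a maximum point, strict convexity gives $Du\approx Dv$. For first-order equations this implies $u_t\approx0$. For second-order equations it leaves the Hessians uncontrolled.

We triple the variables, as in [IL], with a penalization that is weak in the direction separating the two subsolutions. The new step is to test the matrix inequality with the diffusion *stretched at one subsolution and shrunk at the other*. The gain is linear in the stretching and proportional to $u_t-v_t$. The cost is quadratic, with a small coefficient.

Stretching at both points gives gradient bounds, as in the weak Bernstein arguments of [CLP, AT]. We also use Soner's inward shift [S]. Nonconvexity is absorbed by optimizing the weights against an entropy, a variational form of the Hopf–Cole transform.

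## 2. The test function

On the torus we lift to $\mathbb R^n$ and put $d=0$. Otherwise, let $d$ be smooth on $\mathbb R^n$, positive in $\Omega$, and equal to the signed distance near $\partial\Omega$.

In case (N), normalize $\gamma\cdot Dd=-1$ on $\partial\Omega$ and extend $\gamma,g$ smoothly. Choose $d$ with $\max_{\overline\Omega}d\cdot\operatorname{Lip}\gamma\le\frac12$. Subtracting $f=-gd$ from the unknown reduces us to $g=0$. The hypotheses persist with a larger $k$, because the form
$$D^2\langle y\rangle[v,v]=(|v|^2+|y\wedge v|^2)\langle y\rangle^{-3}$$
changes by a bounded factor under bounded translations of $y$. Put $f=0$ in the other cases. We thus study
$$u_t+\lambda(u+f)+F[u]=0,\qquad 0\le\lambda\le1.\tag{E$_\lambda$}$$

Fix $M\ge1$. Constants $C,c>0$ and those in $O(\cdot)$ depend only on the data and $M$. The small constants $\delta_0,c_0$ have the same dependence and will be reduced finitely many times.

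Take $\varepsilon>0$ and $0<\delta\le\delta_0$. Put $\rho=\delta^2$ in case (N) and $\rho=1$ otherwise. The variables are $Y=(x_1,x_2,z,\theta)\in\overline\Omega^3\times(0,1)$. Write
$$\theta_1=1-\theta,\quad\theta_2=\theta,\quad r_i=\varepsilon/\theta_i,\quad r=r_1+r_2=\frac{\varepsilon}{\theta_1\theta_2}.$$
We always require
$$r\le c_0\delta\rho^2.\tag{2.1}$$

In case (N), take a smooth cutoff $0\le\chi_0\le1$ equal to $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put
$$E(x)=(x+d(x)\gamma(x),\,d(x))\in\mathbb R^{n+1},\qquad \chi(z)=\chi_0(d(z)/\rho),$$
$$B=d(x_1)+d(x_2)+d(z)+\sqrt{\rho^2+d(z)^2}.$$
In the other cases put $E(x)=(x,0)$ and $\chi=B=0$. The map $E$ is always bi-Lipschitz on $\overline\Omega$. Let $e=(-2Dd,0)$ in cases (S), (D), and $e=0$ otherwise. Define
$$a_i=\frac{E(x_i)-E(z)}{r_i}+e(z),\qquad \xi=a_1+a_2,\qquad \eta=a_1-a_2=(\eta',\eta'')\in\mathbb R^n\times\mathbb R,$$
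$$W(y)=\delta|y|^2+(|y|^2-1)_+^3,\qquad Q=|\xi|^2+W(\eta')+\chi(z)|\eta''|^2+(1-\chi(z))W(\eta'').$$
Fix $q\ge1$ such that $\mu:=\frac{q+2}{q+1}<m$, and let $G(s)=(1-s)^{-q}$. The test function is
$$\Phi=\varepsilon\,(G(Q)-B)\quad\text{if }Q<1,\qquad \Phi=+\infty\quad\text{otherwise}.$$

From now on $Q<1$. Then $\Phi$ is $C^2$, $|\eta|<2$, $|a_i|<\frac32$ and $|x_i-z|\le Cr_i$. Put
$$p_i=\theta_i^{-1}D_{x_i}\Phi,\qquad p_0=-D_z\Phi,\qquad\bar p=\theta_1p_1+\theta_2p_2,$$
$$P=1+|p_1|+|p_2|,\qquad\kappa=1+|\eta|/\rho .$$

**Boundary behavior.** In cases (S), (D), for $z$ near $\partial\Omega$ we have $d(x_i)\ge d(z)+r_i/2-Cr_i^2>0$. So $x_1,x_2$ always lie in $\Omega$. In every case, given $(z,\theta)$, one can choose $x_i\in\overline\Omega$ with $a_i=0$.

In case (N), suppose one of the three points lies on $\partial\Omega$. Then $\chi=1$ near $z$, so the last components of the $a_i$ contribute $2\sum_i(d(x_i)-d(z))^2/r_i^2$ to $Q$. On $\partial\Omega$ we have $DE\,\gamma=(0,-1)$. Hence the derivative in direction $\gamma$, with respect to the boundary point, is nonnegative for $Q$ and equals $1$ for $-B$. Therefore
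$$\gamma(x_i)\cdot p_i>0\ \text{ if }x_i\in\partial\Omega,\qquad\gamma(z)\cdot p_0<0\ \text{ if }z\in\partial\Omega.\tag{2.2}$$

**First derivatives.** Regard $Q$ as a function of $(a_1,a_2,z)$. The coefficient of $\chi$ vanishes quadratically at $\eta=0$, so
$$|D_aQ|+|D_a^2Q|\le C,\qquad|D_zQ|+|D_zD_aQ|\le C\kappa,\qquad|D_z^2Q|\le C\kappa^2.\tag{2.3}$$
Writing $G'=G'(Q)\ge1$ and using $\theta_i|x_i-z|\le C\varepsilon$, we get
$$p_i=G'\big(DE(z)^TD_{a_i}Q+O(r)\big),\qquad p_0=\bar p+O(\varepsilon\kappa G').\tag{2.4}$$
By Taylor's formula there are bounded $y_i\in\mathbb R^n$ with $DE(z)y_i=a_i+O(r)$. Since $DW(y)\cdot y\ge2W(y)$,
$$\sum_i p_i\cdot y_i\ge G'(2Q-Cr),\qquad(p_1-p_2)\cdot(y_1-y_2)\ge G'(4\delta|\eta|^2-Cr).$$
As $G'\le C$ when $Q\le\frac12$, it follows that
$$cG'\le P\le CG',\qquad G''\le CP^\mu,\qquad\delta|\eta|^2\le C(|p_1-p_2|+r).\tag{2.5}$$

## 3. The key estimate

A *contact* at $Y$ consists of numbers $\tau_0,\tau_1,\tau_2$ with $|\tau_1|,|\tau_2|\le M$ and symmetric matrices $X_0,X_1,X_2$ satisfying two conditions. First,
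$$\tau_i+F(x_i,p_i,X_i)\le0\le\tau_0+F(z,p_0,X_0)\qquad(i=1,2).\tag{3.1}$$
Second, for every vector $V=(V_1,V_2,V_0,\dot\theta)\in\mathbb R^{3n+1}$,
$$\sum_{i=1}^2\theta_iX_iV_i\cdot V_i-X_0V_0\cdot V_0+2\dot\theta(p_2\cdot V_2-p_1\cdot V_1)-\frac{\dot\theta^2}{k\theta_1\theta_2}\le D^2\Phi[V,V]+\varepsilon|V|^2.\tag{3.2}$$
Put
$$\Delta=\theta_1\tau_1+\theta_2\tau_2-\tau_0,\qquad\Gamma=\delta^{-1/2}|\tau_1-\tau_2|.$$

**Lemma 4.** Every contact has the following properties.

(a) $\Delta\le\varepsilon(C_\delta-P^m)$, where $C_\delta$ may also depend on $\delta$. If $x_1=x_2$ and $\theta=\frac12$, this uses (3.2) only for $V_1=V_2$ and $\dot\theta=0$.

(b) Under (H3+), there are $r_*(\delta)>0$ and a constant $C_*$ **independent of $\delta$** such that $r\le r_*(\delta)$ implies
$$\Delta\le\varepsilon(C_*-\Gamma).\tag{3.3}$$

(c) In case (T) with $\omega_R(s)\ge c_Rs^2$, for each $K_0$ there is $c(K_0)>0$ such that (3.3) holds, with the same $C_*$, whenever $\Gamma\le K_0$ and $r\le c(K_0)\delta^2$.

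*Proof.* **Step 1: an inequality with two free parameters.** Choose $\alpha$ attaining $F(z,p_0,X_0)$ to within $\varepsilon$, and drop it from the notation. Put $h_i=\tau_i+H(x_i,p_i)$. By (3.1),
$$h_i\le\operatorname{tr}(\sigma\sigma^T(x_i)X_i),\qquad\operatorname{tr}(\sigma\sigma^T(z)X_0)\le\tau_0+H(z,p_0)+\varepsilon.$$
Also $h_i\ge-C$ and $h_1+h_2\ge cP^m-C$.

Let $y=\sigma(z)^T(p_2-p_1)$, and let $\zeta$ be its projection onto the closed ball of radius $2$ about the origin. Take real numbers $L_1,L_2$ with $L^2r\le1$, where $L=|L_1|+|L_2|$. For each column $\sigma^j$ of $\sigma$, insert in (3.2) the bounded vector
$$V^j=\big((1+L_1r_1)\sigma^j(x_1),\ (1+L_2r_2)\sigma^j(x_2),\ \sigma^j(z),\ k\theta_1\theta_2\zeta_j\big).$$
We have $|V_i^j-V_0^j|\le C(1+L)r_i$ and $\theta_1\theta_2r_i\le\varepsilon$. Summing over $j$ gives
$$\begin{aligned}&\sum_i\theta_i(1+L_ir_i)^2h_i-\tau_0-H(z,p_0)+k\theta_1\theta_2(2\zeta\cdot y-|\zeta|^2)\\&\qquad\le\sum_jD^2\Phi[V^j,V^j]+C\varepsilon P(1+L|\zeta|).\end{aligned}$$

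We estimate the left side using three facts.

- $\theta_i(1+L_ir_i)^2h_i\ge(\theta_i+2\varepsilon L_i)h_i-C\varepsilon$.
- By (H2) and (H3), $|D_pH|\le C(1+|p|)^{m-1}$ almost everywhere. So, by (2.4), replacing $\theta_iH(x_i,p_i)$ by $\theta_iH(z,p_i)$ and $H(z,p_0)$ by $H(z,\bar p)$ costs at most $C\varepsilon\kappa P^m$.
- The gradient and Hessian of $\langle\cdot\rangle$ have norm at most $1$, so
$$\sum_i\theta_i\langle\sigma(z)^Tp_i\rangle-\langle\sigma(z)^T\bar p\rangle\le\theta_1\theta_2\min(|y|^2,2|y|)\le\theta_1\theta_2(2\zeta\cdot y-|\zeta|^2).$$

With $J=\sum_i\theta_i\widetilde H(z,p_i)-\widetilde H(z,\bar p)\ge0$, we obtain
$$\frac{\Delta+J}\varepsilon+2L_1h_1+2L_2h_2\le C\kappa P^m+CPL|\zeta|+\frac1\varepsilon\sum_jD^2\Phi[V^j,V^j].\tag{3.4}$$

**Step 2: derivatives along $V=V^j$.** Dots denote derivatives along the straight line through $Y$ with velocity $V$. The quantity $E(x_i)-E(z)$ is $O(r_i)$. By (H1), its first and second derivatives are
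$$r_i\big(L_iDE(z)V_0+O(1)\big)\quad\text{and}\quad r_i\big(2L_iD^2E(z)[V_0,V_0]+O(1)\big).$$
Since $|\dot\theta_i|\le k|\zeta|\theta_i$, this gives
$$\dot a_i=L_iDE(z)V_0+O(1),\qquad\ddot a_i=2L_iD^2E(z)[V_0,V_0]+O(1+L|\zeta|).\tag{3.5}$$

Put $S=(Dd(z)\cdot V_0)^2$ if we are in case (N) and $d(z)\le2\rho$, and $S=0$ otherwise. The convex function $\sqrt{\rho^2+s^2}$ is $1$-Lipschitz and has second derivative at least $1/(12\rho)$ on $[0,2\rho]$. Hence
$$\varepsilon^{-1}D^2\Phi[V,V]\le G''\dot Q^2+G'\ddot Q+C-\frac S{12\rho}.\tag{3.6}$$

**Step 3: proof of (a).** Take $L_1=L_2=K\kappa$, with $K\ge1$ a large constant. This is admissible by (2.1) once $c_0$ is small. By (2.3) and (3.5), $\dot Q^2+|\ddot Q|\le CK^2\kappa^2$. So (3.4) gives
$$\frac{\Delta+J}\varepsilon\le(C-cK)\kappa P^m+CK^2\kappa^2P^\mu.$$
Fix $K$ with $cK\ge C+2$. Young's inequality, with $\ell=2m/(m-\mu)$, yields
$$\frac{\Delta+J}\varepsilon\le C\kappa^\ell-P^m.\tag{3.7}$$
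Since $\kappa\le3/\rho$, this proves the estimate in (a). If $x_1=x_2$ and $\theta=\frac12$, then $p_1=p_2$ by symmetry, so $\zeta=0$ and $V^j_1=V^j_2$.

**Step 4: proof of (3.3) when $|\eta|\le\rho$.** Here $\kappa\le2$. By (3.7) we may assume $P^m\le\Gamma$, so $P\le C\delta^{-1/2}$. At our point, $Q$ agrees to second order with
$$|\xi|^2+\delta|\eta|^2+(1-\delta)\chi|\eta''|^2.\tag{3.8}$$
The last term occurs only in case (N), where $|\eta|\le\delta^2$. Thus $|D_\eta Q|\le4\delta$. By (2.4),
$$|p_1-p_2|\le C\delta P,\qquad|\zeta|\le C\delta^{1/2},\qquad|H(x_1,p_1)-H(x_2,p_2)|\le C\delta P^m.$$

Choose $\varsigma=\pm1$ with $\varsigma(\tau_1-\tau_2)\ge0$. With a new large constant $K$, take
$$L_1=K+\varsigma\delta^{-1/2},\qquad L_2=K-\varsigma\delta^{-1/2}.$$
This is again admissible for small $c_0$. We have $L|\zeta|\le CK$ and
$$L_1h_1+L_2h_2\ge\Gamma+K(cP^m-C)-CP^m.$$
In (3.5), the terms of size $\delta^{-1/2}$ cancel in $\xi$:
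$$|\dot\xi|+|\ddot\xi|\le CK,\qquad\dot\eta=2\varsigma\delta^{-1/2}DE(z)V_0+O(1),\qquad|\ddot\eta|\le CK\delta^{-1/2}.$$
So the first two terms of (3.8) contribute $O(K)$ to $\dot Q$ and $O(K^2)$ to $\ddot Q$. The third term matters only in case (N) with $d(z)\le2\rho$. There,
$$|\eta''|\le\rho=\delta^2,\qquad|\dot\eta''|\le2\sqrt{S/\delta}+C,\qquad|\dot\chi|\le C\sqrt S/\rho,\qquad|\ddot\chi|\le C/\rho^2.$$
Altogether, $|\dot Q|\le CK$ and $\ddot Q\le CK^2+CS/\delta$. By (3.6),
$$\varepsilon^{-1}D^2\Phi[V,V]\le CK^2P^\mu+\big(C\delta^{-3/2}-\tfrac1{12}\delta^{-2}\big)S\le CK^2P^\mu$$
if $\delta_0$ is small. Now (3.4) gives
$$\Delta/\varepsilon+2\Gamma\le(C-cK)P^m+CK^2P^\mu.$$
For a fixed large $K$, the right side is bounded above by a constant $C_*$.

**Step 5: proof of (3.3) when $|\eta|>\rho$.** By (2.1) and (2.5), $|p_1-p_2|\ge c\delta\rho^2$. Take $R$ with $R^m\ge C(3/\rho)^\ell+\Gamma$, where $C$ is the constant in (3.7).

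If $P\ge R$, then (3.7) gives (3.3). If $P<R$, concavity of the Jensen gap in $\theta$ gives $J\ge2\theta_1\theta_2\,\omega_R(c\delta\rho^2)$. Then (3.7) gives (3.3) as soon as
$$r\le R^{-m}\omega_R(c\delta\rho^2).$$
Since $\Gamma\le2M\delta^{-1/2}$, we can choose $R$ in terms of $\delta$, which proves (b). In (c), $\rho=1$ and $R$ can be chosen in terms of $K_0$. ∎

## 4. Maximum points give contacts

We use the parabolic theorem on sums [CIL, Theorem 8.3] in the following form. Let $U_i(x_i,t)$ be upper semicontinuous, with $x_i$ in locally compact sets, and Lipschitz in $t$. Suppose $\sum U_i-\varphi$ has a local maximum at an interior time, where $\varphi\in C^{2,1}$. Then for any $\varepsilon'>0$ there are $(b_i,D_{x_i}\varphi,X_i)\in\overline{\mathcal P}^{2,+}U_i$ at that point with
$$\sum b_i=\varphi_t,\qquad\operatorname{diag}(X_i)\le D_x^2\varphi+\varepsilon'\,\mathrm{Id}.$$

Let $u_1,u_2$ be subsolutions of (E$_{\lambda_1}$), (E$_{\lambda_2}$), and let $w$ be a supersolution of (E$_{\lambda_0}$). Assume all three are continuous and Lipschitz in $t$. Assume also that the $u_i$ have a modulus of continuity $\varpi$ in $x$, uniformly in $t$, and that
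$$2|u_i|\le M,\qquad\operatorname{Lip}_tu_i+\lambda_i|u_i+f|\le M.$$
For $|\beta|\le\frac12$ and a parameter $\pi\in(0,\frac12]$, put $U_1(x,t)=u_1(x,(1+\beta)t)$, $U_2=u_2$, and
$$\Pi(\theta)=\frac1k\Big(\theta\log\frac\theta\pi+(1-\theta)\log\frac{1-\theta}{1-\pi}\Big),\qquad I=\{\theta:|\Pi'(\theta)|\le M+1\}.$$
Then $\Pi\ge0=\Pi(\pi)$ and $\Pi''=1/(k\theta_1\theta_2)$. On $I$ we have $c\pi\le\theta_1\theta_2\le\theta\le C\pi$, so $r\le C\varepsilon/\pi$. Define
$$\begin{aligned}\Psi(Y,t)&=\theta_1U_1(x_1,t)+\theta_2U_2(x_2,t)-w(z,t)-\Pi(\theta)-\Phi(Y),\\ \Psi_0(z,\theta,t)&=\theta_1U_1(z,t)+\theta_2U_2(z,t)-w(z,t)-\Pi(\theta),\end{aligned}$$
and let $\mathcal M(t)=\max\{\Psi(Y,t):\theta\in I\}$. This function is Lipschitz.

Assume (2.1) holds on $I$. Since $\Phi\ge-C\varepsilon$, and $\Phi\le\varepsilon$ when $a_1=a_2=0$,
$$\Big|\max_{x_1,x_2}\Psi-\Psi_0\Big|\le o_\varepsilon:=C\varepsilon+\max_{\theta\in I}\sum_i\theta_i\varpi(Cr_i).\tag{4.1}$$
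For fixed $\pi$, $o_\varepsilon\to0$ as $\varepsilon\to0$. If $\varpi$ is linear, $o_\varepsilon$ is at most a constant times $\varepsilon$.

**Lemma 5.** Suppose $o_\varepsilon\le c\pi$ for a suitably small $c$. Suppose $\mathcal M-\phi$ has a local maximum at $t>0$, with $\phi\in C^1$ and $\mathcal M(t)>o_\varepsilon$. Then each maximizer $Y$ carries a contact with
$$\tau_i=b_i+\lambda_i(U_i+f)(x_i,t),\qquad\tau_0=b_0+\lambda_0(w+f)(z,t),$$
where $|b_i|\le\operatorname{Lip}_tu_i$, $|b_0|\le\operatorname{Lip}_tw$, and
$$\phi'(t)=\theta_1(1+\beta)b_1+\theta_2b_2-b_0.$$

*Proof.* The function $\Psi_0$ is concave in $\theta$. At each endpoint of $I$ it increases inward with slope at least $1$, and $\Pi''\le C/\pi$ on $I$. So its endpoint values lie below its maximum by a fixed multiple of $\pi$. By (4.1), the maximizing $\theta$ is interior to $I$.

Mark values at the maximum point by hats. Put
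$$s=\theta-\hat\theta,\qquad l_i(x)=\hat U_i+p_i\cdot(x-\hat x_i),\qquad R_i=U_i-l_i.$$
For large $A$, Young's inequality gives
$$\sum_i\theta_iU_i\ge\sum_i\hat\theta_i(U_i-AR_i^2)+s\big(l_2(x_2)-l_1(x_1)\big)-\tfrac\varepsilon4s^2,$$
with equality at the maximum point. So that point is still a local maximum after we substitute the right side into $\Psi-\phi$.

Apply the theorem on sums with $\varepsilon'=\varepsilon/2$ to the two functions $\hat\theta_i(U_i-AR_i^2)$, to $-w$, and to the zero function of $\theta$. The last has time derivative $0$ and contributes a nonnegative second derivative, which we discard. This gives (3.2) and the formula for $\phi'$.

The jets obtained for $U_i-AR_i^2$ are also limiting jets of $U_i$. To see this, let $\psi$ be the local inverse of $R\mapsto R-AR^2$. A superjet $(b,p,X)$ of $U_i-AR_i^2$ at a nearby point yields the superjet
$$\big(\psi'b,\ p_i+\psi'(p-p_i),\ \psi'X+\psi''(p-p_i)\otimes(p-p_i)\big)$$
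of $U_i$. In the limit, $\psi'\to1$ and $p\to p_i$.

It remains to check (3.1) at the boundary. In case (N), use (2.2). In cases (S), (D), the $x_i$ are interior. In case (D), if $z\in\partial\Omega$ and $w(z,t)\ge g(z)$, then $\Psi_0\le0$ there. This would give $\mathcal M(t)\le o_\varepsilon$, which is excluded. ∎

## 5. Comparison and continuity estimates

**Lemma 6.** Let $u$ be an upper semicontinuous subsolution and $w$ a lower semicontinuous supersolution of (E$_\lambda$), both bounded on bounded time intervals. In cases (S), (D), assume $u$ is continuous.

(i) $\max(u-w)_+(\cdot,t)\le e^{-\lambda t}\max(u-w)_+(\cdot,0)$.

(ii) In cases (T), (N), suppose $u,w$ are continuous and Lipschitz in $t$, with $\operatorname{Lip}_tu+\lambda|u+f|\le M$. Then for $|x-z|\le c$,
$$u(x,t_0+1)-w(z,t_0+1)\le\max(u-w)_+(\cdot,t_0)+C|x-z|.$$

(iii) In cases (S), (D), suppose $u+Mt$ is nondecreasing in $t$ and $\lambda(u+f)\ge-M$. Then
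$$|u(x,t)-u(z,t)|\le C|x-z|^{(m-2)/(m-1)}.$$

*Proof.* First suppose $u,w$ are Lipschitz in $t$, with $M$ as in (ii). Fix $\delta=\delta_0$, allow $\varepsilon=\varepsilon(t)$, and put
$$\mathcal N(t)=\max_{x,z}\{u(x,t)-w(z,t)-\Phi(x,x,z,\tfrac12)\}.$$
Suppose $\mathcal N$ is touched from above. The theorem on sums gives the restricted contact of Lemma 4(a), with $\tau_1=\tau_2$ and $X_1=X_2$. The only exception is when, in case (D), $z\in\partial\Omega$ and $w\ge g$ there. In that event $\mathcal N\le o(1)$ as $\varepsilon\to0$.

We have $|\partial_\varepsilon\Phi|\le CP$, $|f(x)-f(z)|\le C\varepsilon$ and $u(x,t)-w(z,t)\ge\mathcal N-C\varepsilon$. So, apart from the exception, in the viscosity sense
$$\mathcal N'+\lambda\mathcal N\le C\varepsilon+\sup_{P\ge0}(CP|\varepsilon'|-\varepsilon P^m).\tag{5.1}$$

For (i), take $\varepsilon$ constant and let $\varepsilon\to0$. Then $\mathcal N(t)\to\max(u-w)(\cdot,t)$, and (5.1) gives the claim. For general $u,w$ and a given time $T$, use
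$$u^+(x,t)=\sup_s\{u(x,s)-A|t-s|\},\qquad w^-(x,t)=\inf_s\{w(x,s)+A|t-s|\},\tag{5.2}$$
with $0\le s\le T+1$. These are a subsolution and a supersolution on $[t_A,T]$, where $t_A\to0$ as $A\to\infty$. Apply the Lipschitz case and let $A\to\infty$, using semicontinuity at $t=0$.

For (ii), take $\varepsilon(t)=\varepsilon_0(t-t_0)^{m/(m-1)}$. The right side of (5.1) is then at most $C\varepsilon_0$ on $(t_0,t_0+1)$. Also $\limsup_{t\downarrow t_0}\mathcal N(t)\le\max(u-w)(\cdot,t_0)$. Choose $\varepsilon_0$ to be a large fixed multiple of $|x-z|$, so that $Q\le\frac12$ at $(x,x,z,\frac12)$ at time $t_0+1$. The estimate follows.

For (iii), each $u(\cdot,t)$ is a subsolution of $F\le2M$. So for any one $\alpha$ it satisfies
$$-\operatorname{tr}(\sigma_\alpha\sigma_\alpha^TD^2u)+\Lambda^{-1}|Du|^m\le2M+\Lambda\quad\text{in }\Omega.$$
By [CLP, Theorem 1.1], for $m>2$ and smooth bounded $\Omega$, bounded subsolutions of this inequality are $\frac{m-2}{m-1}$-Hölder up to the boundary. The constant depends only on $\Omega$, $m$, $\Lambda$, $\|\sigma_\alpha\|_\infty$ and $M$. ∎

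## 6. Proofs of Theorems 1 and 2

Existence is proved in Section 8. By Lemma 6(i), the uniform distance between two continuous solutions is nonincreasing. This gives uniqueness, and shows that $\bar c$ cannot depend on $u_0$.

**Step 1: uniform continuity.** We have
$$\|u(\cdot,t+h)-u(\cdot,t)\|_\infty\le\|u(\cdot,h)-u_0\|_\infty,$$
so $u$ is uniformly continuous in time. Given $\iota>0$, define $u^\pm$ from $u$ by (5.2), with $s\ge0$ and $A$ large. For $t\ge1$ these are a subsolution and a supersolution, Lipschitz in $t$, with
$$u-\iota\le u^-\le u\le u^+\le u+\iota.$$
Apply Lemma 6(ii) or (iii) to them. As $\iota$ is arbitrary, the family $\{u(\cdot,t)\}_{t\ge0}$ is equicontinuous. As $\Omega$ is connected, its oscillation is uniformly bounded.

**Step 2: the constant $\bar c$.** In cases (T), (N), (S), constants may be added to solutions. Put $a(t)=\max u(\cdot,t)$. Then $u(\cdot,s)-u_0-a(s)$ is bounded uniformly in $s$. By comparison, $a(s+t)-a(s)-a(t)$ is bounded. Fekete's lemma gives $\bar c$ such that $a(t)+\bar ct$ is bounded. Hence $u+\bar ct$ is bounded.

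In case (D), $u$ is bounded above, since $u\le g$ on $\partial\Omega$. If $u$ is bounded, take $\bar c=0$. Otherwise $u(\cdot,s)\le u_0$ for some $s>0$, so $u(\cdot,js)$ is nonincreasing in $j$. By Step 1, $u\to-\infty$ uniformly. Thus $u$ solves (S) for large times, and we are in that case, with $\bar c>0$.

Replacing $H_\alpha$ by $H_\alpha-\bar c$ and $u$ by $u+\bar ct$, we may assume that $u$ is bounded. The function
$$v(x)=\limsup_{t\to\infty}u(x,t)$$
has the same spatial modulus as $u$. It is the upper half-relaxed limit of the time translates of $u$, so it is a stationary subsolution.

**Step 3: time increments vanish.** Fix $\iota$, and shift the time origin so that $u^\pm$ are a subsolution and a supersolution for $t>0$. Use Section 4 with
$$u_1=u^+,\qquad u_2=v,\qquad w=u^-,\qquad\lambda_i=0,\qquad\beta=h/T,$$
and $M=M(\iota)$. Suppose that $|\beta|\le\varepsilon\delta^{-1/2}$ and that the smallness conditions of Lemmas 4(b) and 5 hold.

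Since $v$ is stationary, $\tau_2=0$ at every contact. Wherever $\mathcal M>o_\varepsilon$, we therefore have in the viscosity sense
$$\mathcal M'\le\Delta+|\beta||\tau_1|\le\Delta+\varepsilon\Gamma\le C_*\varepsilon.$$
So $\mathcal M(T)\le\max\{\mathcal M(0),o_\varepsilon\}+C_*\varepsilon T$. By (4.1), $\mathcal M(0)\le2\iota+C\pi+o_\varepsilon$. Bounding $\mathcal M(T)$ from below with $\theta=\pi$, we get for all $z$
$$u(z,T+h)-u(z,T)\le2\iota+C\pi+2o_\varepsilon+C_*\varepsilon T.\tag{6.1}$$

Take $|h|\le1$ and $\varepsilon=\sqrt\delta/T$. For fixed $\iota,\delta,\pi$, all the conditions hold when $T$ is large. Let $T\to\infty$, then $\delta,\pi\to0$, and finally $\iota\to0$. Since both signs of $h$ are allowed,
$$\lim_{T\to\infty}\ \sup_{|h|\le1}\|u(\cdot,T+h)-u(\cdot,T)\|_\infty=0.\tag{6.2}$$

**Step 4: convergence.** Choose $t_j\to\infty$ with $u(\cdot,t_j)\to u_\infty$ uniformly. By (6.2), $u(\cdot,t_j+h)\to u_\infty$ uniformly for $|h|\le1$. By stability, $u_\infty$ is a stationary solution. So $\|u(\cdot,t)-u_\infty\|_\infty$ is nonincreasing, and it tends to $0$ along $t_j$. This proves Theorem 1. ∎

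**Proof of Theorem 2.** Normalize $\bar c=0$. For large $M$, comparison with $u_0\pm Mt$ shows that $u$ is $M$-Lipschitz in time. By Lemma 6(ii), $u$ is uniformly Lipschitz in $x$ for $t\ge1$, and so is $v$. Thus in Step 3 we may take $u^\pm=u$, $\iota=0$ and $o_\varepsilon\le C\varepsilon$.

Suppose $\operatorname{Lip}_tu\le b\le M$ on $[t_0,\infty)$, where $t_0\ge1$, and move the time origin to $t_0$. For a large constant $K_0$ and $0<|h|\le\frac12$, take
$$\sqrt\delta=b/K_0,\qquad\pi=\sqrt\delta\,|h|,\qquad\varepsilon=\pi/T.$$
Then $|\beta|=\varepsilon\delta^{-1/2}$, $\Gamma\le K_0$, $r\le C/T$ and $o_\varepsilon\le C\pi/T$. Lemmas 4(c) and 5 therefore apply for all $T\ge C(K_0)b^{-4}$, and (6.1) gives
$$u(z,T+h)-u(z,T)\le C_1b|h|/K_0,$$
with $C_1$ independent of $K_0$. Fix $K_0\ge\max\{2C_1,M\delta_0^{-1/2}\}$. Then the bound $b$ improves to $b/2$ after time $Cb^{-4}$. Iterating, $\operatorname{Lip}_tu\le2^{-j}M$ after time $C16^j$. ∎

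## 7. Proof of Theorem 3

We regard $v^\lambda$ as a stationary solution of (E$_\lambda$).

**Compactness.** Testing at a minimum of $v^\lambda-d$ gives $\lambda v^\lambda\ge-C$.

- In cases (T), (N), testing at a maximum of $v^\lambda+d$ gives $\lambda v^\lambda\le C$. Lemma 6(ii) then gives equicontinuity.
- In cases (S), (D), Lemma 6(iii) gives equicontinuity. Touching from above at an interior point by a paraboloid of fixed opening then gives $\lambda v^\lambda\le C$.

In cases (T), (N), (S), along a subsequence $\lambda v^\lambda\to-\bar c$ and $v^\lambda-\min v^\lambda\to\bar v$, where $F[\bar v]=\bar c$. Comparison with $\bar v\pm\|\bar v+f\|_\infty-\bar c/\lambda$ shows that $v^\lambda+\bar c/\lambda$ is uniformly bounded.

In case (D), if some sequence $v^{\lambda_j}$ with $\lambda_j\to0$ is bounded, the same comparison applies with a limit of that sequence and $\bar c=0$. Otherwise $v^\lambda\to-\infty$, so $v^\lambda$ solves (S) for small $\lambda$, and $\bar c>0$.

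So we may assume that $\bar c=0$ and that $\{v^\lambda\}$ is relatively compact.

**Uniqueness of the limit.** Let $v$ be an accumulation point as $\lambda\to0$. It solves $F[v]=0$. Fix $\lambda'$ with $\iota:=\|v^{\lambda'}-v\|_\infty\le1$, and let $\lambda\le\lambda'/2$. Use Section 4 with
$$u_1=v,\qquad u_2=v^{\lambda'},\qquad w=v^\lambda,\qquad\beta=0,\qquad\pi=\lambda/\lambda',\qquad\delta=\delta_0.$$

We claim that $\max\Psi_0\le C\iota$. We may assume $\max\Psi_0>0$. For small $\varepsilon$, Lemmas 5 and 4(a) give
$$\theta\lambda'(v^{\lambda'}+f)(x_2)-\lambda(v^\lambda+f)(z)\le C\varepsilon$$
at a maximizer of $\Psi$. Letting $\varepsilon\to0$ produces a maximizer $(z,\theta)$ of $\Psi_0$ with
$$(\theta/\pi)(v^{\lambda'}+f)(z)\le(v^\lambda+f)(z).$$
At this point $\Pi'(\theta)=(v^{\lambda'}-v)(z)$, so $|\theta/\pi-1|\le C\iota$. Hence $v^{\lambda'}(z)-v^\lambda(z)\le C\iota$, and the claim follows.

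Evaluating $\Psi_0$ at $\theta=\pi$ now gives $v\le v^\lambda+C\iota$ on $\overline\Omega$ for all $\lambda\le\lambda'/2$. Since $\iota$ can be made arbitrarily small, $v$ lies below every accumulation point. As $v$ was arbitrary, the accumulation point is unique. ∎

## 8. Existence in Theorem 1

By Lemma 6(i) and stability, it suffices to treat a dense set of initial data. Take $u_0$ smooth, with $u_0\le g$ on $\partial\Omega$ in case (D) and $\gamma\cdot Du_0=0$ there in case (N). The latter functions are dense by the Stone–Weierstrass theorem, since they form an algebra containing the constants, $d^2$ and the components of $x+d\gamma$.

For large $M$, $u_0-Mt$ is a subsolution. In cases (T), (N), $u_0+Mt$ is a supersolution. Perron's method [CIL] and Lemma 6(i) then give a continuous solution.

In cases (S), (D), let $\mathcal S$ be the set of continuous subsolutions $w$ with $w(\cdot,0)=u_0$ and $w+Mt$ nondecreasing in $t$. By Lemma 6(iii), they are uniformly Hölder in $x$. For $x_0\in\Omega$ and large $A$, consider
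$$\max_x\{w(x,t)-A|x-x_0|^2\}.$$
This maximum is attained in $\Omega$, so by the equation it grows at rate at most $CA$. It tends to $w(x_0,t)$ as $A\to\infty$, uniformly in $w$ and $t$. Hence $\mathcal S$ is equicontinuous, and $u=\sup\mathcal S$ belongs to $\mathcal S$.

Suppose $u$ is not a supersolution. The bump construction of Perron's method gives a continuous subsolution $w\ge u$, with $w\not\equiv u$ and $w=u$ for small $t$. Put
$$\tilde w(x,t)=\max_{0\le s\le t}\{w(x,s)-M(t-s)\}.$$
For $t>0$ the maximum is attained at some $s>0$, so $\tilde w$ is a subsolution. Thus $\tilde w\in\mathcal S$ and $\tilde w\ge w$, which contradicts the definition of $u$. ∎
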